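\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmu}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\sM}{\underline{\mathcal M}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\mono}{\rightarrowtail}
\newcommand{\epi}{\twoheadrightarrow}
\newcommand{\eps}{\varepsilon}
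\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}

\begin{document}

\title{$n$-abelian and $n$-exact categories via mapping cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give short proofs of Jasso's theorem that $n$-cluster-tilting
  subcategories of abelian (resp.\ exact) categories are $n$-abelian
  (resp.\ $n$-exact), and of his theorem that the stable category of a
  Frobenius $n$-exact category is $(n+2)$-angulated. The two laborious
  steps of the original proofs, the construction of $n$-pushouts and the
  mapping cone axiom, are each replaced by cancelling contractible
  summands in one mapping cone. No form of idempotent completeness is
  assumed. An example shows that in this generality the class of standard
  $(n+2)$-angles has to be enlarged by its direct summands.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

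Fix an integer $n\geq1$. In an $n$-abelian or $n$-exact category,
sequences with $n+2$ terms take over the role of short exact sequences.
These categories were defined by Jasso \cite{Jas}, and this article gives
simpler proofs of the basic theorems about them.

The subject grew out of Iyama's work on $n$-cluster-tilting subcategories
\cite{Iya}. For such subcategories of triangulated categories,
Gei\ss--Keller--Oppermann \cite{GKO} found intrinsic axioms, those of an
$(n+2)$-angulated category. The main theorem of \cite{Jas} does the same
for abelian and exact categories.

\begin{thmu}[see Theorems \ref{thm:abelian} and \ref{thm:exact} for details]
  Every $n$-cluster-tilting subcategory of an abelian category is
  $n$-abelian. Every $n$-cluster-tilting subcategory of an exact category
  is $n$-exact.
\end{thmu}

This is \cite[Thms.~3.16 and 4.14]{Jas}. Kvamme \cite[Thms.~2.6 and
8.1]{Kva25} observed that the $n$-exact structure described there must be
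closed up under homotopy equivalences when the ambient category is not
weakly idempotent complete, and we prove the theorem in this corrected
form. A version for extriangulated categories, under further hypotheses,
is due to Herschend--Liu--Nakaoka \cite{HLN}.

Our proof has two steps. First, one dimension shift, read in both
directions, gives the existence and the exactness of $n$-cokernels. This
condenses the arguments of \cite[Thm.~2.2.3]{Iya} and \cite[Props.~3.17
and 3.18]{Jas}, and it settles the abelian case. The second step is where
most is saved: instead of building an $n$-pushout degree by degree, we
read it off from a mapping cone. For example, let $n=2$, let $X$ be an
admissible sequence and let $f\colon X^0\to B$ be a morphism. Extend
$(d^0,f)\colon X^0\to X^1\oplus B$ to an admissible sequence $W$. After
cancellation, the cone of the comparison map $W\to X$ is
\[
  B\mono W^2\longrightarrow W^3\oplus X^2\epi X^3,
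\]
and this is the pushout of $X$ along $f$.

The same device proves the other central result of \cite{Jas}, the higher
analog of Happel's theorem \cite[Thm.~I.2.6]{Hap}.

\begin{thmu}[see Theorem \ref{thm:happel} for details]
  The stable category of a Frobenius $n$-exact category has a natural
  $(n+2)$-angulated structure.
\end{thmu}

The proof of \cite[Thm.~5.11]{Jas} rests on a calculus of $n$-pushouts
\cite[Props.~4.8 and 4.9]{Jas}, and it uses separate constructions for the
two rotations and for the cone axiom. Liu--Zhou \cite{LZ} obtain the
theorem within the theory of $n$-exangulated categories. Closest to our
approach is that of Lin \cite{Lin}. We follow him in working with right
$n$-exact sequences, in treating connecting morphisms by naturality, and
in the proof of axiom (F3). He then verifies the higher octahedral axiom,
which gives the cone axiom by a theorem of Bergh--Thaule \cite{BT}.

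Here a single computation (Proposition \ref{prop:cone}) gives the cone
axiom directly, and left rotation is its special case $X\to0$. One formal
lemma (Lemma \ref{lem:summand}) gives right rotation and deals with direct
summands. It adapts the use of weak isomorphisms in \cite{GKO} and
\cite[Sec.~3]{BT}. We need neither $n$-pushouts nor octahedra.

One point in the statement needs care. In \cite{Jas} and \cite{Lin}, the
sequences isomorphic to standard angles are said to be closed under direct
summands, without proof. We prove this for weakly idempotent complete
categories, and show that it fails in general (Example
\ref{ex:summands}). We have not seen this failure recorded. The theorem
holds in all cases once the summands are included.

Apart from elementary homological algebra, we assume only the facts on
ordinary exact categories listed in Section \ref{sec:exact-facts}. In
particular, no result of \cite{Jas} is used. The partial converse
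\cite[Thm.~3.20]{Jas} of the first theorem, since superseded by
\cite{EN,Kva22}, is not treated here.

Section \ref{sec:prelim} collects the tools. The first theorem is proved
in Sections \ref{sec:abelian} and \ref{sec:exact}, and the second in
Section \ref{sec:frobenius}. Section \ref{sec:examples} contains two
examples, which show that the adjustments to the statements are necessary.

\section{Preliminary concepts}\label{sec:prelim}

\subsection{Conventions and notation}

Morphisms are composed from right to left, unlike in \cite{Jas}.
Subcategories are full and closed under isomorphisms, and ``direct
summand'' means retract. An additive category $\C$ is \emph{weakly
  idempotent complete} if every split monomorphism has a cokernel. We
sometimes write matrices of morphisms as if objects had elements.

Let $\Ch^n(\C)$ be the category of complexes
$X^0\xrightarrow{d^0}X^1\to\cdots\xrightarrow{d^n}X^{n+1}$ in $\C$. We
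write $T_k(N)$ for the contractible complex $N\xrightarrow{1}N$ in degrees
$k,k+1$. For any complex $X$ and any object $N$, let $H_k(X,N)$ be the
homology of $\C(X,N)$ at $\C(X^k,N)$. Thus $H_k(X,-)=0$ says that $d^k$ is
a weak cokernel of $d^{k-1}$.

\subsection{$n$-exact sequences}

\begin{definition}
  A complex $X\in\Ch^n(\C)$ is \emph{right $n$-exact} if $H_k(X,-)=0$ for
  all $k\geq1$. Then $(d^1,\dots,d^n)$ is called an \emph{$n$-cokernel} of
  $d^0$. \emph{Left $n$-exact} sequences and \emph{$n$-kernels} are dual,
  and \emph{$n$-exact} means both left and right $n$-exact. A chain map
  $f$ between $n$-exact sequences is a \emph{weak isomorphism} if
  $f^m,f^{m+1}$ are invertible for some $0\leq m\leq n$, or if
  $f^{n+1},f^0$ are invertible.
\end{definition}

The three exactness properties are invariant under homotopy equivalence.
The next lemma is the usual comparison of projective resolutions; it and
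its corollary correspond to \cite[Lemma~2.1 and Prop.~2.7]{Jas}.

\begin{lemma}\label{lem:comparison}
  Let $X,Y$ be complexes, with $H_k(X,-)=0$ for all $k>m$.
  \begin{enumerate}
  \item Morphisms $f^m,f^{m+1}$ with $f^{m+1}d_X^m=d_Y^mf^m$ extend to a
    chain map in degrees $\geq m$.
  \item If $f\colon X\to Y$ is a chain map with $f^m=0$, then there are
    $h^k\colon X^k\to Y^{k-1}$ such that $h^m=0$, $h^{m+1}=0$ and
    $f^k=dh^k+h^{k+1}d$ for all $k\geq m$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Inductively for $k>m$, the morphism $d_Y^kf^k$ in (1), and the morphism
  $f^k-dh^k$ in (2), vanishes on $d_X^{k-1}$. So it factors through
  $d_X^k$, which defines $f^{k+1}$, resp.\ $h^{k+1}$.
\end{proof}

\begin{corollary}\label{cor:unique}
  \begin{enumerate}
  \item Two right $n$-exact sequences with the same first morphism are
    homotopy equivalent, by chain maps which are the identity in degrees
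    $0,1$.
  \item A chain map $f$ of $n$-exact sequences with $f^m,f^{m+1}$
    invertible, where $0\leq m\leq n$, is a homotopy equivalence.
  \end{enumerate}
\end{corollary}
\begin{proof}
  Part (1) is the lemma with $m=0$. In (2), the lemma and its dual extend
  the two inverses to a chain map $g$. The maps $1-gf$ and $1-fg$ vanish
  in degrees $m,m+1$. The lemma gives null-homotopies in degrees
  $\geq m+1$ and its dual gives them in degrees $\leq m$. They fit
  together because $h^{m+1}=0$ in both.
\end{proof}

\subsection{Mapping cones and cancellation}

The \emph{cone} $C(f)$ of a chain map $f\colon X\to Y$ has terms
$X^{k+1}\oplus Y^k$ and differential $(x,y)\mapsto(-dx,fx+dy)$. If
$Z=C(f)$, or if $f$ is a degreewise split monomorphism with cokernel $Z$,
then the long exact homology sequence contains
\begin{equation}\label{eq:les}
  H_{k+1}(X,N)\longrightarrow H_k(Z,N)\longrightarrow H_k(Y,N).
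\end{equation}

Suppose that $X^k=N\oplus U$ and $X^{k+1}=N'\oplus V$, and that the entry
$N\to N'$ of $d^k$ is invertible. Then the subcomplex
$N\to d(N)$, a copy of $T_k(N)$, splits off; a retraction is induced by
the projection onto $N'$. The quotient has the terms $U,V$ in degrees
$k,k+1$, and its differential in degree $k+1$ is the restriction of
$d^{k+1}$ to $V$. We say that it arises by \emph{cancelling} $N$. The
quotient map is a homotopy equivalence.

\subsection{Exact categories}\label{sec:exact-facts}

The admissible sequences $A\mono B\epi C$ of an exact category $\E$ are
called conflations, and their morphisms inflations and deflations. A
complex is \emph{acyclic} if it is spliced from conflations. We use the
long exact sequence of $\Ext$, and the following facts and their duals.

\begin{itemize}
\item[(P1)] If $i\colon A\to B$ is an inflation, then so is
  $(i,f)\colon A\to B\oplus B'$ for every $f$. If $gi$ is an inflation,
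  then so is $i$, provided that $i$ has a cokernel or that $\E$ is weakly
  idempotent complete \cite[Props.~2.12, 2.16, 7.6]{Buh}.
\item[(P2)] Bounded acyclic complexes are closed under cones. If $\E$ is
  weakly idempotent complete, then a bounded complex homotopy equivalent
  to a bounded acyclic one is acyclic \cite{Nee}, \cite[Sec.~10]{Buh}.
\item[(P3)] Let $\E$ be small, and let $\E'$ consist of the objects $C$ of
  its idempotent completion with $C\oplus E\in\E$ for some $E\in\E$. Then
  $\E'$ is a weakly idempotent complete exact category. It contains $\E$
  as an extension-closed subcategory with the induced exact structure
  \cite[Secs.~6, 7]{Buh}, and the inclusion preserves all $\Ext$-groups
  \cite[Thm.~2.8]{BS}.
\end{itemize}

\section{$n$-abelian categories}\label{sec:abelian}

\subsection{Definitions}

An additive category is \emph{$n$-abelian} \cite[Def.~3.1]{Jas} if it
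satisfies the following axioms and the dual of (A2).
\begin{itemize}
\item[(A0)] Idempotents split.
\item[(A1)] All morphisms have $n$-kernels and $n$-cokernels.
\item[(A2)] A right $n$-exact sequence whose first morphism is a
  monomorphism is $n$-exact.
\end{itemize}

\begin{definition}
  A subcategory $\M$ of an exact category $\E$ is
  \emph{$n$-cluster-tilting} if every object has a left
  $\M$-approximation which is an inflation and a right
  $\M$-approximation which is a deflation, and
  \begin{align*}
    \M&=\{E\mid\Ext^i(E,\M)=0\text{ for }0<i<n\}\\
      &=\{E\mid\Ext^i(\M,E)=0\text{ for }0<i<n\}.
  \end{align*}
\end{definition}

Recall that a left $\M$-approximation of $E$ is a morphism $E\to M$, with
$M\in\M$, through which every morphism from $E$ to an object of $\M$
factors. For abelian $\E$, the condition on approximations says that $\M$
is functorially finite, generating and cogenerating, as required in
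\cite[Def.~3.14]{Jas}.

\subsection{Cluster-tilting in abelian categories}

\begin{theorem}\label{thm:abelian}
  An $n$-cluster-tilting subcategory $\M$ of an abelian category is
  $n$-abelian.
\end{theorem}

The proof rests on one proposition, which also serves in the next section.

\begin{proposition}\label{prop:shift}
  Let $\M$ be $n$-cluster-tilting in an exact category $\E$.
  \begin{enumerate}
  \item Every acyclic complex in $\Ch^n(\M)$ is $n$-exact in $\M$.
  \item Let $d^0\colon X^0\to X^1$ be a morphism in $\M$ whose cokernel in
    $\E$ exists and is a deflation. Then $d^0$ begins a right $n$-exact
    sequence in $\M$, which can be chosen acyclic if $d^0$ is an
    inflation.
  \end{enumerate}
\end{proposition}
\begin{proof}
  Let $X^1\epi Z^2$ be the cokernel of $d^0$. Consider any conflations
  $Z^k\mono X^k\epi Z^{k+1}$ with $X^k\in\M$, for $2\leq k\leq n$, and
  splice them to a complex $X$ ending in $X^{n+1}:=Z^{n+1}$. For $M\in\M$,
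  dimension shifting gives
  \[
    \coker\bigl(\E(X^k,M)\to\E(Z^k,M)\bigr)\cong\Ext^1(Z^{k+1},M)
    \cong\cdots\cong\Ext^{n+1-k}(X^{n+1},M).
  \]
  As $k$ runs from $2$ to $n$, the last exponent runs from $n-1$ to $1$.
  Hence
  \[
    X^{n+1}\in\M\iff\text{every $Z^k\mono X^k$ is a left
      $\M$-approximation.}
  \]
  When these conditions hold, $X$ is right $n$-exact. Indeed, $d^n$ is an
  epimorphism, and for $1\leq k\leq n$ a morphism $X^k\to M$ vanishing on
  $d^{k-1}$ factors through $Z^{k+1}$, hence through $X^{k+1}$.

  In (1) the left-hand condition is given, and left $n$-exactness is dual.
  In (2) we choose the conflations so that the right-hand condition holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:abelian}]
  Axiom (A0) holds because $\M$ is closed under direct summands, and (A1)
  is Proposition \ref{prop:shift}(2) with its dual. Let $d^0$ be a
  monomorphism of $\M$. Its kernel in the abelian category is a quotient
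  of an object of $\M$, and is therefore zero. By the proposition, $d^0$
  begins an $n$-exact sequence. Corollary \ref{cor:unique}(1) now gives
  (A2), and its dual follows in the same way.
\end{proof}

\section{$n$-exact categories}\label{sec:exact}

\subsection{Definition}

Let $\X$ be a class of $n$-exact sequences in an additive category $\M$.
Its members are called \emph{admissible}, and their first (resp.\ last)
morphisms \emph{admissible monomorphisms} (resp.\ \emph{epimorphisms}). We
write $X_{\leq n}$ for the complex $X^0\to\cdots\to X^n$.

\begin{definition}[{\cite[Def.~4.2]{Jas}}]
  The pair $(\M,\X)$ is an \emph{$n$-exact category} if the source of a
  weak isomorphism is admissible exactly when its target is, and if the
  following axioms and their duals hold.
  \begin{itemize}
  \item[(E0)] The zero sequence is admissible.
  \item[(E1)] Composites of admissible monomorphisms are admissible
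    monomorphisms.
  \item[(E2)] For $X\in\X$, every morphism $X^0\to Y^0$ extends to a chain
    map $X_{\leq n}\to Y$ with $Y\in\Ch^{n-1}(\M)$, such that $d_Y^0$ is
    an admissible monomorphism and the cone, shifted to begin in degree
    $0$, is right $n$-exact.
  \end{itemize}
\end{definition}

A chain map as in (E2) is called an \emph{$n$-pushout}. The $1$-exact
categories are the exact categories; closure under weak isomorphisms
follows from (P1) in this case.

\subsection{Cluster-tilting in exact categories}

\begin{theorem}\label{thm:exact}
  Let $\M$ be an $n$-cluster-tilting subcategory of a small exact category
  $\E$. Let $\Y$ be the class of complexes in $\Ch^n(\M)$ which are
  homotopy equivalent to an acyclic complex in $\Ch^n(\M)$. Then $(\M,\Y)$
  is an $n$-exact category. If $\E$ is weakly idempotent complete, then
  all members of $\Y$ are acyclic.
\end{theorem}

\begin{proof}[Proof for weakly idempotent complete $\E$]
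  By (P2) the members of $\Y$ are acyclic. By Proposition \ref{prop:shift}
  they are $n$-exact, and the admissible monomorphisms are exactly the
  inflations between objects of $\M$. This gives (E0) and (E1). The
  hypotheses are self-dual, so two points remain.

  \emph{Axiom} (E2). Let $X\in\Y$ and let $f\colon X^0\to B$ be a morphism
  in $\M$. By (P1), the morphism $(d^0,f)\colon X^0\to X^1\oplus B$ begins
  some $W\in\Y$. The identity of $X^0$ and the projection
  $X^1\oplus B\to X^1$ extend to a chain map $p\colon W\to X$, whose cone
  begins with
  \[
    X^0\longrightarrow(X^1\oplus B)\oplus X^0\longrightarrow
    W^2\oplus X^1\longrightarrow\cdots.
  \]
  Cancel $X^0$ and then $X^1$. The result is a complex
  \[
    Y\colon\quad B\to W^2\to W^3\oplus X^2\to\cdots\to
    W^{n+1}\oplus X^n\to X^{n+1},
  \]
  which lies in $\Y$ by (P2). The composite $g\colon X\to C(p)\to Y$ has
  $g^{n+1}=1$. It also has $g^0=f$, since the first cancellation
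  identifies $(0,0,x)$ with $(d^0x,fx,0)$. Cancelling $X^{n+1}$ in $C(g)$
  leaves the cone of $X_{\leq n}\to Y_{\leq n}$. This cone is acyclic by
  (P2) and has $n+2$ terms, all in $\M$. So it is $n$-exact by Proposition
  \ref{prop:shift}(1).

  \emph{Weak isomorphisms.} An $n$-exact sequence which begins with an
  inflation lies in $\Y$, by Corollary \ref{cor:unique}(1). Dually, so
  does one which ends with a deflation. Let $f\colon X\to Y$ be a weak
  isomorphism. By Corollary \ref{cor:unique}(2) we need only consider the
  case where $f^0$ and $f^{n+1}$ are invertible. If $Y\in\Y$, then
  $f^1d_X^0=d_Y^0f^0$ is an inflation. By (P1) so is $d_X^0$, and hence
  $X\in\Y$. The converse is dual.
\end{proof}

The general case follows from this one by adding contractible complexes.

\begin{lemma}\label{lem:padding}
  Let $n\geq2$, let $(\N,\X)$ be an $n$-exact category, and let $\M$ be an
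  additive subcategory such that for each $N\in\N$ there is $M\in\M$ with
  $N\oplus M\in\M$. Then $\X\cap\Ch^n(\M)$ is an $n$-exact structure on
  $\M$.
\end{lemma}
\begin{proof}
  Every object of $\N$ is a summand of an object of $\M$. So exactness of
  complexes in $\M$ can be tested in either category, which gives (E0) and
  closure under weak isomorphisms. For $X\in\X$ and $1\leq k\leq n$, the
  inclusion $X\to X\oplus T_k(M)$ is a weak isomorphism, so its target is
  in $\X$. Note also that a single $M\in\M$ serves any finite set of
  objects $N$.

  If $X^0,X^1\in\M$, then $X\oplus T_2(M)\oplus\cdots\oplus T_n(M)$ has
  all its terms in $\M$ for suitable $M$. So the admissible monomorphisms
  of $\M$ are those of $\N$ between objects of $\M$, and (E1) follows. For
  (E2), take an $n$-pushout $X_{\leq n}\to Y$ in $\N$ and add
  $T_1(M)\oplus\cdots\oplus T_{n-1}(M)$ to $Y$, so that all terms lie in
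  $\M$. The cone only acquires a contractible summand. The new first
  morphism begins $Z\oplus T_1(M)$, where $Z\in\X$ begins with $d_Y^0$, so
  it is admissible. The remaining axioms are dual.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact} in general]
  Let $\E'$ be as in (P3). For each $C\in\E'$ there is $M\in\M$ with
  $C\oplus M\in\E$. Indeed, if $C\oplus E\in\E$ and $E\mono M\epi E_1$ is
  a conflation of $\E$, then $C\oplus M$ is an extension of $E_1$ by
  $C\oplus E$.

  Let $\M'$ consist of the $N\in\E'$ with $N\oplus M\in\M$ for some
  $M\in\M$. Then $\M'$ is $n$-cluster-tilting in $\E'$: approximations of
  $C\oplus M$ induce approximations of $C$, and the vanishing conditions
  on $\Ext$ hold for $C$ exactly when they hold for $C\oplus M$. Let $\Y'$
  be the class of $\E'$-acyclic complexes in $\Ch^n(\M')$. We have proved
  that it is an $n$-exact structure.

  By (P2) we have $\Y\subseteq\Y'\cap\Ch^n(\M)$. Conversely, let $X$ lie
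  in the right-hand side. For $2\leq k\leq n$, let $Z^k$ be the image of
  $d^{k-1}$ and choose $M_k\in\M$ with $Z^k\oplus M_k\in\E$. Then
  $X\oplus\bigoplus_kT_{k-1}(M_k)$ is acyclic in $\E$, so $X\in\Y$. For
  $n\geq2$ the theorem now follows from Lemma \ref{lem:padding}. For $n=1$
  we have $\M=\E$, and $\Y$ is the given exact structure.
\end{proof}

\section{Frobenius $n$-exact categories}\label{sec:frobenius}

\subsection{Reminder on $(n+2)$-angulated categories}

Put $\eps=(-1)^n$. In an additive category with an automorphism $\Sigma$,
an \emph{$n$-$\Sigma$-sequence} is a diagram
\[
  A\colon\quad A^0\xrightarrow{\alpha^0}A^1\xrightarrow{\alpha^1}\cdots
  \xrightarrow{\alpha^n}A^{n+1}\xrightarrow{\alpha^{n+1}}\Sigma A^0.
\]
Its \emph{left rotation} $RA$ has the morphisms
$\alpha^1,\dots,\alpha^{n+1},\eps\Sigma\alpha^0$. Changing the signs of an
even number of the $\alpha^k$ gives an isomorphic sequence.

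We extend $A$ periodically by $A^{k+n+2}=\Sigma A^k$ and
$\alpha^{k+n+2}=\Sigma\alpha^k$. Morphisms and homotopies of
$n$-$\Sigma$-sequences are required to be periodic too, and cones are
defined by the same formula as for complexes. We call $A$ \emph{exact} if
it is a complex with $H_k(A,-)=0$ for all $k$. Clearly $A$ is exact if and
only if $RA$ is.

An \emph{$(n+2)$-angulation} \cite{GKO} is a class $\cS$ of
$n$-$\Sigma$-sequences with the following properties.
\begin{itemize}
\item[(F1)] It is closed under direct sums and direct summands, it
  contains the sequences $N\xrightarrow{1}N\to0\to\cdots\to0\to\Sigma N$,
  and every morphism begins a member of $\cS$.
\item[(F2)] We have $A\in\cS$ if and only if $RA\in\cS$.
\item[(F3)] For $A,B\in\cS$, every pair $\varphi^0,\varphi^1$ with
  $\varphi^1\alpha^0=\beta^0\varphi^0$ extends to a morphism
  $\varphi\colon A\to B$.
\item[(F4)] This extension can be chosen with $C(\varphi)\in\cS$.
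\end{itemize}

\subsection{The stable category}

Let $(\M,\X)$ be an $n$-exact category. An object $P$ is \emph{injective}
if $H_0(X,P)=0$ for all $X\in\X$, and \emph{projective} objects are dual.
From now on $(\M,\X)$ is \emph{Frobenius}. This means that the injective
and the projective objects form the same class $\PP$, and that every object
is both the first and the last term of some \emph{$\PP$-sequence}, that is,
of an admissible sequence $X$ with $X^1,\dots,X^n\in\PP$.

The \emph{stable category} $\sM$ is the quotient of $\M$ by the morphisms
which factor through $\PP$. The class of $f$ is written $\ov f$. By
injectivity, for $X\in\X$ and $a\colon X^0\to N$ we have
\begin{equation}\label{eq:strict}
  \ov a=0\quad\Longrightarrow\quad a=td_X^0\text{ for some $t$ with }
  \ov t=0.
\end{equation}
For each object $N$ we fix a $\PP$-sequence
\[
  I(N)\colon\quad N\overset{\iota}{\mono}I^1\to\cdots\to I^n\epi\Sigma N.
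\]

\begin{lemma}\label{lem:lift}
  Let $X\in\X$ and let $Y$ be a $\PP$-sequence. Every $a\colon X^0\to Y^0$
  extends to a chain map $u\colon X\to Y$, and $\ov{u^{n+1}}$ depends only
  on $\ov a$.
\end{lemma}
\begin{proof}
  The injectivity of $Y^1$ gives $u^1$, and Lemma \ref{lem:comparison}
  gives the rest. Suppose that $\ov a=0$, so that $a=td_X^0$. Subtracting
  the null-homotopic map defined by $t$, we may assume that $u^0=0$,
  without changing $u^{n+1}$. By Lemma \ref{lem:comparison}(2), $u^{n+1}$
  then factors through $Y^n\in\PP$.
\end{proof}

Applied to chain maps $I(N)\to I(N')$, the lemma makes $\Sigma$ an additive
endofunctor of $\sM$. Applied to a chain map $u\colon X\to I(X^0)$ with
$u^0=1$, it defines the \emph{connecting morphism}
$\delta_X=\ov{u^{n+1}}\colon X^{n+1}\to\Sigma X^0$. We have
$\delta_{I(N)}=1$. Every chain map $f\colon X\to Y$ of admissible sequences
satisfies
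\begin{equation}\label{eq:natural}
  \delta_Y\,\ov{f^{n+1}}=(\Sigma\ov{f^0})\,\delta_X,
\end{equation}
since both sides come from chain maps $X\to I(Y^0)$ extending $f^0$.

If $X$ and $Y$ are both $\PP$-sequences, then the lemma and its dual show
that $\ov{u^0}\mapsto\ov{u^{n+1}}$ is a bijection
$\sM(X^0,Y^0)\to\sM(X^{n+1},Y^{n+1})$, compatible with composition. Hence
$\Sigma$ is fully faithful, and $\delta_X$ is invertible for every
$\PP$-sequence $X$. Every object ends a $\PP$-sequence, so $\Sigma$ is an
autoequivalence. As in \cite{GKO,Jas}, we treat it as an automorphism.

Let $Z\in\X$, and let $j\colon I(N)\to Z$ be a chain map with $j^{n+1}=1$.
The sequence
\[
  N\xrightarrow{\ov{j^0}}Z^0\xrightarrow{\ov{d^0}}Z^1\to\cdots\to Z^n
  \xrightarrow{\ov{d^n}}\Sigma N
\]
is called a \emph{standard angle}. Following \cite{Jas}, let $\cS(\X)$ be
the class of sequences isomorphic to standard angles.

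\begin{theorem}\label{thm:happel}
  The direct summands of members of $\cS(\X)$ form an $(n+2)$-angulation
  of $(\sM,\Sigma)$. If $\M$ is weakly idempotent complete, or if $n=1$,
  then this class equals $\cS(\X)$.
\end{theorem}

We begin the proof with a criterion for admissibility, which is a form of
the obscure axiom \cite[Prop.~4.11]{Jas}.

\begin{lemma}\label{lem:criterion}
  \begin{enumerate}
  \item For every $f\colon N\to B$, the morphism
    $(\iota,f)\colon N\to I^1\oplus B$ is an admissible monomorphism.
  \item A complex $X\in\Ch^n(\M)$ is admissible if and only if it is right
    $n$-exact and $H_0(X,P)=0$ for all $P\in\PP$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For $n=1$ both parts follow from (P1), so let $n\geq2$. Adding $T_0(-)$
  does not change the degrees $n,n+1$, and adding $T_1(-)$ does not change
  the degrees $n+1,0$. So for $n$-exact sequences these operations
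  preserve and reflect admissibility.

  (1) The sequences $T_0(N)\oplus T_1(B)$ and $I(N)\oplus T_0(B)$ are thus
  admissible. The first begins with $(1,0)$, which is isomorphic to
  $(1,f)$, and the second begins with $\iota\oplus1$. Apply (E1) to
  $(\iota,f)=(\iota\oplus1)(1,f)$.

  (2) The conditions are necessary by definition. If they hold, then
  $\iota\colon X^0\to I^1$ factors through $d^0$. So $(0,d^0)$ is
  isomorphic to $(\iota,d^0)$, and is an admissible monomorphism by (1).
  It begins the right $n$-exact sequence $T_1(I^1)\oplus X$, which is
  therefore admissible by Corollary \ref{cor:unique}(1). Hence $X$ is
  admissible.
\end{proof}

In particular, $\X$ is closed under direct sums and summands and contains
$T_k(N)$ for $0\leq k\leq n$. To $X\in\X$ we attach the
$n$-$\Sigma$-sequence
\[
  \wh X\colon\quad X^0\xrightarrow{\ov{d^0}}X^1\to\cdots
  \xrightarrow{\ov{d^n}}X^{n+1}\xrightarrow{\eps\delta_X}\Sigma X^0.
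\]
By \eqref{eq:natural}, a chain map $f\colon X\to Y$ induces a morphism
$\wh f\colon\wh X\to\wh Y$, and this defines an additive functor. Let
$\cS_0$ be the class of sequences isomorphic to some $\wh X$, and let $\cS$
be the class of their direct summands. The next proposition is the key
step.

\begin{proposition}\label{prop:cone}
  For every chain map $f\colon X\to Y$ of admissible sequences, we have
  $C(\wh f\,)\in\cS_0$.
\end{proposition}
\begin{proof}
  Write $\alpha^k$ and $\beta^k$ for the morphisms of $\wh X$ and $\wh Y$.
  Put $I=I(X^0)$, choose $u\colon X\to I$ with $u^0=1$, and form the cone
  of
  \[
    (-\eps u,f)\colon X\longrightarrow I\oplus Y.
  \]
  Its first differential is $x\mapsto(-d^0x,-\eps x,f^0x)$, so we can
  cancel $X^0$. This leaves a complex $W\in\Ch^n(\M)$ with
  \[
    W^0=X^1\oplus Y^0,\qquad
    W^k=X^{k+1}\oplus I^k\oplus Y^k\ \ (1\leq k\leq n),\qquad
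    W^{n+1}=\Sigma X^0\oplus Y^{n+1}.
  \]
  By \eqref{eq:les} and Lemma \ref{lem:criterion}(2), $W$ is admissible.

  In $\sM$ the summands $I^1,\dots,I^n$ vanish, and
  $\eps\,\ov{u^{n+1}}=\alpha^{n+1}$. So the differentials of $W$ become
  the first $n+1$ morphisms of $C(\wh f\,)$. To find the last morphism of
  $\wh W$, consider the canonical chain map $j\colon I\oplus Y\to W$. It
  has
  \[
    j^{n+1}=1,\qquad
    j^0=\begin{bmatrix}-\eps d^0&0\\ \eps f^0&1\end{bmatrix},
  \]
  since the cancellation identifies $(0,x,0)$ with
  $(-\eps d^0x,0,\eps f^0x)$. Now \eqref{eq:natural} gives
  \[
    \eps\delta_W=\eps\,(\Sigma\ov{j^0})\,(1\oplus\delta_Y)=
    \begin{bmatrix}-\Sigma\alpha^0&0\\
      \Sigma\ov{f^0}&\beta^{n+1}\end{bmatrix},
  \]
  which is the last morphism of $C(\wh f\,)$. Thus
  $\wh W\cong C(\wh f\,)$.
\end{proof}

\begin{corollary}\label{cor:S0}
  The class $\cS_0$ satisfies \textup{(F3)}, \textup{(F4)}, and all of
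  \textup{(F1)} except possibly closure under summands. It is closed under
  $R$, its members are exact, and $\cS_0\subseteq\cS(\X)$.
\end{corollary}
\begin{proof}
  The claims in (F1) follow from Lemma \ref{lem:criterion}, because
  $(\iota,f)$ is isomorphic to $f$ in $\sM$. For (F3) and (F4), let
  $X,Y\in\X$ and suppose that $f^1d_X^0-d_Y^0f^0$ vanishes in $\sM$. Write
  it as $td_X^0$ with $\ov t=0$, and replace $f^1$ by $f^1-t$. Then
  $f^0,f^1$ extend to a chain map, and Proposition \ref{prop:cone}
  applies.

  Now take $Y=0$ in that proposition. The cone has the morphisms
  $-\alpha^1,\dots,-\alpha^{n+1},-\Sigma\alpha^0$. It differs from
  $R\wh X$ by an even number of signs, so $R\wh X\in\cS_0$. Moreover, the
  chain map $j\colon I\to W$ defines a standard angle, with the morphisms
  $-\eps\alpha^0,-\alpha^1,\dots,-\alpha^{n+1}$. It differs from $\wh X$
  by an even number of signs, so $\wh X\in\cS(\X)$.

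  Finally, if $\ov{gd^0}=0$, then $(g-t)d^0=0$ for some $t$ with
  $\ov t=0$, by \eqref{eq:strict}. Hence $\ov g$ factors through
  $\ov{d^1}$. So the members of $\cS_0$ are exact in degree $1$, and by
  rotation in all degrees.
\end{proof}

The rest of the argument for the axioms takes place in $\sM$. Closure under
$R$, exactness and (F3) pass from $\cS_0$ to $\cS$; for (F3), compose with
the inclusions and retractions of the summands.

\begin{lemma}\label{lem:summand}
  If $A\in\cS$ or $RA\in\cS$, then $A\oplus C\in\cS_0$ for some
  contractible periodic complex $C$ with $C^0=0$.
\end{lemma}
\begin{proof}
  In either case $A$ is exact and $R^{n+2}A\in\cS$. Choose $B\in\cS_0$
  with the same first morphism as $A$. By (F3), there is a morphism
  $R^{n+2}A\to R^{n+2}B$ which is the identity in degrees $0,1$. The
  operation $R^{n+2}$ applies $\Sigma$ and multiplies all morphisms by
  $\eps$. As $\Sigma$ is fully faithful, we obtain $f\colon A\to B$ with
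  $f^0=1$ and $f^1=1$.

  Let $T=\bigoplus_{k=1}^n\wh{T_k(A^{k+1})}\in\cS_0$, and map $A$ to the
  $k$-th summand by $\alpha^k$ in degree $k$ and by $1$ in degree $k+1$.
  Together with $f$, this gives a morphism $A\to B\oplus T$ which has an
  identity entry in every degree. It is therefore degreewise split with a
  cokernel $C$, and $C^0=0$. By \eqref{eq:les}, $C$ is exact. Since $C^0$
  and $C^{n+2}$ vanish, Lemma \ref{lem:comparison}(2) applied to $1_C$
  gives a contraction $s$, which we may take periodic. If $\sigma$ is a
  degreewise section of $B\oplus T\to C$, then $d\sigma s+\sigma sd$ is a
  section which commutes with the differentials. Hence
  $A\oplus C\cong B\oplus T\in\cS_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:happel}]
  The class $\cS$ satisfies (F1) and (F3) by Corollary \ref{cor:S0}, and
  (F2) by that corollary and Lemma \ref{lem:summand}.

  For (F4), let $A,B\in\cS$, and choose contractible $C,D$ with
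  $A\oplus C$ and $B\oplus D$ in $\cS_0$. Extend the given pair
  $\varphi^0,\varphi^1$ by zero, and complete it to
  $\Phi\colon A\oplus C\to B\oplus D$ with $C(\Phi)\in\cS_0$. Let
  $\varphi\colon A\to B$ be the first entry of $\Phi$. The other entries
  factor through $C$ or $D$, so there is a homotopy $h$ between $\Phi$ and
  $\varphi\oplus0$. Then $(a,b)\mapsto(a,b+ha)$ is an isomorphism between
  their cones. Hence $C(\varphi)$ is a summand of $C(\Phi)$, and $\cS$ is
  an $(n+2)$-angulation.

  If a standard angle is defined by $j\colon I(N)\to Z$, then
  $\delta_Z=\Sigma\ov{j^0}$ by \eqref{eq:natural}, so its left rotation is
  $\wh Z$. By (F2) and Corollary \ref{cor:S0} we get
  \[
    \cS_0\subseteq\cS(\X)\subseteq\cS.
  \]
  This proves the first assertion.

  For the second, we show that every $A\in\cS$ lies in $\cS_0$. If $n=1$,
  then the morphism $f\colon A\to B$ in the proof of Lemma
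  \ref{lem:summand} is invertible by the five lemma. Now let $\M$ be
  weakly idempotent complete. If $\ov a\colon N\to L$ is a split
  monomorphism, then $1-ra$ factors through some $b\colon N\to P$ with
  $P\in\PP$, for a suitable $r$. Thus $(a,b)\colon N\to L\oplus P$ is a
  split monomorphism in $\M$. In particular $\sM$ is weakly idempotent
  complete. By repeated cancellation, the complex $C$ of Lemma
  \ref{lem:summand} is then a finite sum of sequences $\wh{T_k(N)}$ with
  $1\leq k\leq n$.

  So it suffices to show that $A\oplus\wh{T_k(N)}\cong\wh X$ implies
  $A\in\cS_0$. The inclusion of $\wh{T_k(N)}$ is given by some
  $i\colon N\to X^k$ such that $\ov{d^ki}$ is a split monomorphism. Choose
  $b\colon N\to P$ such that $(d^ki,b)$ is a split monomorphism in $\M$.
  Then $(i,b)$ defines a split monomorphism of complexes
  $T_k(N)\to X\oplus T_k(P)$. Its complement $X'$ exists, and it is
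  admissible by Lemma \ref{lem:criterion}. Both $A$ and $\wh{X'}$ are
  cokernels of $\wh{T_k(N)}\to\wh X$, so they are isomorphic.
\end{proof}

\section{Examples}\label{sec:examples}

In this section $K$ is a field and $n=2$.

\subsection{Acyclic complexes and weak isomorphisms}

The first example illustrates the correction made in \cite{Kva25}.

\begin{example}
  Let $\E$ be the exact category of finite-dimensional vector spaces of
  dimension different from $1$. All conflations split, so $\E$ is
  $2$-cluster-tilting in itself. The $2$-exact sequence
  $T_0(K^2)\oplus T_1(K)\oplus T_2(K^2)$ has its terms in $\E$, and it is
  weakly isomorphic to the acyclic complex $T_0(K^2)\oplus T_2(K^2)$. It
  is not acyclic in $\E$, because its middle differential has rank $1$. So
  the acyclic complexes alone do not form a $2$-exact structure.
\end{example}

\subsection{Direct summands of standard angles}

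\begin{example}\label{ex:summands}
  Let $\Lambda$ be the algebra of the quiver $1\rightleftarrows2$ with all
  paths of length two equal to zero. It is selfinjective, and its
  indecomposable modules are the projectives $P_1,P_2$ and their simple
  tops $S=S_1$ and $S_2$. The modules
  \[
    N=S^s\oplus P_1^p\oplus P_2^q
  \]
  form a $2$-cluster-tilting subcategory $\N$ of the module category, and
  there is an exact sequence $F\colon S\mono P_2\to P_1\epi S$.

  Let $\M\subseteq\N$ consist of the modules with $s\geq3$, together with
  those with $s\in\{0,2\}$ and $q$ even. It is closed under direct sums,
  and $N\oplus S^3\in\M$ for all $N\in\N$. By Lemma \ref{lem:padding}, the
  exact sequences with four terms in $\M$ form a $2$-exact structure $\X$.

  \emph{This structure is Frobenius.} Let $N=S^s\oplus Q\in\M$ with $Q$
  projective. The sequences $F^s\oplus T_0(Q)$ and $F^s\oplus T_2(Q)$
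  begin, resp.\ end, with $N$, and their middle terms are projective
  modules. If $s\in\{0,2\}$, they lie in $\M$. If $s\geq3$, we make $q$
  even in both middle terms by adding complexes $T_k(P_2)$ which do not
  meet $N$; the opposite end term stays in $\M$. It follows that $\PP$
  consists of the projective modules in $\M$. Hence $\sM$ is equivalent to
  the category of vector spaces of dimension different from $1$, with $N$
  corresponding to $K^s$.

  \emph{A parity condition.} Put $h(N)=\dim\Hom(S,N)=s+q$, and let
  $Z\in\X$. By exactness of $\wh Z$, the rank of $\delta_Z$ is the
  dimension of $\coker\ov{d^2}$. This is also the cokernel of
  $\Hom(S,d^2)$, since morphisms which factor through a projective module
  lift along $d^2$. As $Z$ is $2$-exact in $\N$, we get
  \[
    \operatorname{rank}\delta_Z=h(Z^3)-h(Z^2)+h(Z^1)-h(Z^0).
  \]
  So if all four terms of $Z$ have $s=2$, then $\delta_Z$ has even rank.

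  \emph{A summand which is not standard.} Let
  $X=F\oplus T_0(S)\oplus T_1(S)\oplus T_2(S)$. All terms of $X\oplus X$
  have $s=4$, so $X\oplus X\in\X$. The projection onto one copy of $X$
  induces an idempotent of $\wh{X\oplus X}\in\cS(\X)$, of rank $2$ in each
  degree. Its image $A$ is a direct summand in $\sM$. All terms of $A$
  have dimension $2$ and its first morphism has rank $1$, so by exactness
  all its morphisms have rank $1$. If $A$ were in $\cS(\X)$, then
  $RA\cong\wh Z$ for some $Z\in\X$, contradicting the parity condition.
  Therefore $\cS(\X)$ itself does not satisfy (F1).
\end{example}

\end{document}
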